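# The $G_k$ string functions as $q$-diagrams: all algebras, levels and highest weights

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Genish and Gepner expressed the level two string functions of $SO(2r)$ through fermionic sums which they called $q$-diagrams. We obtain such expressions for every untwisted affine Lie algebra, every positive integer level and every integrable highest weight. Each string function is shown to count rigged configurations in which no sub-configuration has negative energy. As a consequence, it is a finite sum of $q$-diagrams multiplied by powers of $q$, with no minus signs. The sum runs over an explicit set which does not depend on the level. As examples we work out the inner nodes of $SO(2r)$ at any level and all level two string functions of $E_6$, $E_7$ and $E_8$.

## 1. Introduction

Many characters in conformal field theory can be written in two very different ways. One is an alternating sum over a Weyl group. The other is a positive sum of Rogers–Ramanujan type, which counts quasi-particles. The parafermionic cosets $G_k/U(1)^r$ [2] are a basic testing ground for this phenomenon, since their characters are the string functions of affine Lie algebras [3].

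Let $G$ be a simple Lie algebra of rank $r$, with simple roots $\alpha_a$, fundamental weights $\omega_a$ and highest root $\theta$, normalised by $\theta^2=2$. Put
$$
t_a=2/\alpha_a^2,\qquad t=\max_a t_a,\qquad \alpha_a^\vee=t_a\alpha_a,\qquad \theta=\sum_a\theta_a\alpha_a^\vee .
$$
The $\alpha_a^\vee$ span an even lattice $M$. Their non-negative integer combinations form $M_+$, and $\xi\ge\eta$ means $\xi-\eta\in M_+$. We write $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $(q)_n=(q;q)_n$.

Fix a level $k\geq1$ and a dominant integral weight $\Lambda=\sum\Lambda_a\omega_a$ with
$$
\ell=(\Lambda,\theta)\le k .
$$
Let $\mathrm{mult}(\lambda,n)$ be the multiplicity of the weight $\lambda$ at grade $n$ in the corresponding integrable module. For $\beta$ in the root lattice, the coset character is
$$
H^\Lambda_\beta=(q)_\infty^r\;q^{(\Lambda^2-(\Lambda-\beta)^2)/2k}\sum_{n\ge0}\mathrm{mult}(\Lambda-\beta,n)\,q^n , \tag{1.1}
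$$
up to a power of $q$ which is independent of $\beta$.

Fermionic expressions for these functions go back to Lepowsky and Primc [4], who treated $SU(2)$. Kuniba, Nakanishi and Suzuki [5] conjectured the formula for $\Lambda=0$. Rectangular weights, that is multiples of an $\omega_i$ with $\theta_i=1$, were treated in refs. [6–8], and for all untwisted algebras by Butorac, Kožić and Primc [9]. Gepner [10] asked for an extension to the remaining weights.

Much less is known about those. At level two, Genish and Gepner [1] covered all weights of $SO(2r)$, including the inner nodes, and later treated $SU(r)$ [11]. They asked whether all characters of the other simply laced algebras have diagrammatic expressions. For $SU(r)$ at any level, Ardonne, Kedem and Stone [12] wrote every character as a combination of fermionic sums. Their coefficients are entries of an inverse Kostka matrix and are not positive. Path models [13] are positive for all weights but are not of fermionic form. To our knowledge, no positive fermionic formula for a general highest weight has been given, even for $SU(r)$.

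To state such a formula we use rigged configurations [14]. A *particle* is a triple $p=(a,j,J)$ with colour $a\in\{1,\dots,r\}$, integer length $j\ge1$ and rigging $J\in\mathbb Z$. Its *species* is $(a,j)$ and its *size* is $s_p=j/t_a$. Particles of colours $a$ and $b$ interact through the integer
$$
\langle p,p'\rangle=(\alpha_a^\vee,\alpha_b^\vee)\min(s_p,s_{p'}).
$$
A *configuration* $x$ is a finite multiset of particles. Its energy, usually called cocharge, and its weight are
$$
E(x)=\frac12\sum_{p,p'\in x}\langle p,p'\rangle+\sum_{(a,j,J)\in x}J,\qquad |x|=\sum_{(a,j,J)\in x}j\alpha_a , \tag{1.2}
$$
where the double sum includes $p=p'$. We call $x$ *stable* if
$$
E(y)\ge0\quad\text{for every sub-multiset } y\subseteq x . \tag{1.3}
$$
We call it *admissible* if it is stable and all its particles have $J\ge-\Lambda_a$. We call it *short* if all its particles have size less than $k$.

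Our main result is that for all $G$, $k$, $\Lambda$ and $\beta$,
$$
\boxed{\;H^\Lambda_\beta=\sum_{\substack{x\ \text{short, admissible}\\ |x|\equiv\beta \bmod kM}}q^{\Delta(x)},\qquad \Delta(x)=E(x)-\frac{|x|^2}{2k}+\frac{(\Lambda,|x|)}{k}\;} \tag{1.4}
$$
and that the right hand side is an explicit, finite and positive sum of $q$-diagrams, eq. (7.1).

Section (2) sets up the diagrams. In section (3) we count admissible configurations with no bound on the sizes. Section (4) shows that only finitely many kinds of particle are affected by stability. In sections (5) and (6) we remove the particles of size at least $k$ and obtain eq. (1.4) from the Weyl–Kac formula. Section (7) converts the result into diagrams.

## 2. $q$-diagrams

At level $k$ a diagram has one node for each species $(a,j)$ with $1\le j<t_ak$. Its internal lines are given by the matrix of ref. [5],
$$
A_{aj,bl}=(\alpha_a,\alpha_b)\Big(\min(t_bj,t_al)-\frac{jl}{k}\Big).
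$$
Each node carries a momentum $m_{aj}\ge0$ and an external leg $\nu_{aj}\in\mathbb Q$. The rules are as follows.

i. A node contributes $q^{A_{aj,aj}m_{aj}^2/2}/(q)_{m_{aj}}$.

ii. A line between two different nodes contributes $q^{A_{aj,bl}m_{aj}m_{bl}}$.

iii. An external leg contributes $q^{-\nu_{aj}m_{aj}}$.

iv. The momenta are summed subject to $\sum jm_{aj}\alpha_a\equiv\beta \bmod kM$.

With $(q)_m=\prod(q)_{m_{aj}}$, the value of the diagram is
$$
D_k(\nu,\beta)=\sum_{\sum jm_{aj}\alpha_a\equiv\beta \bmod kM}\frac{q^{\frac12mAm-\nu\cdot m}}{(q)_m}. \tag{2.1}
$$
For simply laced $G$ and $k=2$, the matrix $A$ is half the Cartan matrix. We then recover the diagram of ref. [1] with external momenta $2\nu_{a1}$.

Diagrams and configurations are linked by an elementary fact. The riggings of $m$ particles of one species, all at least $h$, have generating function $q^{hm}/(q)_m$.

It is convenient to describe a configuration by its *profile*
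$$
N_x(\tau)=\sum_{p=(a,j,J)\in x,\ s_p\ge\tau}\alpha_a^\vee\ \in M_+,\qquad \tau\ge0 .
$$
We call $N_x(0)$ the *content* of $x$. From eq. (1.2),
$$
E(x)=\frac12\int_0^\infty N_x^2\,d\tau+\sum J,\qquad |x|=\int_0^\infty N_x\,d\tau, \tag{2.2}
$$
$$
E(x\cup y)=E(x)+E(y)+\int_0^\infty(N_x,N_y)\,d\tau . \tag{2.3}
$$
Here and below, a union of multisets adds multiplicities.

A *ground* configuration is one with no negative rigging. It is stable by eq. (2.2). The generating function of ground configurations is known to be
$$
K(z)=\sum_{x\ \text{ground}}q^{E(x)}z^{|x|}=\prod_{\alpha>0}\frac1{(qz^\alpha;q)_\infty}, \tag{2.4}
$$
where the product is over the positive roots. Both sides are the character of the principal subspace of the vacuum generalized Verma module. The sum comes from its quasi-particle basis [15, Theorem 3.1], and the product from its Poincaré–Birkhoff–Witt basis.

## 3. Stability and the crystal operators

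Let $V_\Lambda$ be the irreducible $G$-module of highest weight $\Lambda$, and put $\chi_\Lambda(z)=\sum_\beta\dim (V_\Lambda)_{\Lambda-\beta}\,z^\beta$. In this section we prove that
$$
F(z):=\sum_{x\ \text{admissible}}q^{E(x)}z^{|x|}=\chi_\Lambda(z)K(z). \tag{3.1}
$$

We use Schilling's crystal operators [16, 17]. Let every configuration contain an unlimited supply of *void* particles $(a,0,0)$, which contribute nothing to energy or weight. Denote by $-\varepsilon_a(x)\le0$ the smallest rigging of colour $a$. Among the particles of colour $a$ with this rigging:

- $f_a$ selects a longest one, $p=(a,j,J)$, and replaces it by $\hat p=(a,j+1,J-1)$;
- $e_a$, defined when $\varepsilon_a(x)>0$, selects a shortest one and replaces it by $\hat p=(a,j-1,J+1)$.

In both cases $\langle p,p'\rangle-\langle\hat p,p'\rangle$ is added to the rigging of every other particle $p'$. A single particle has energy $j+J$. So if $x$ is stable and $e_a$ selects a particle of length one, then $J=-1$ and $\hat p$ is void.

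Within colour $a$, the operator $f_a$ lowers by two the riggings of the other particles longer than $j$, and fixes the rest. The lowered riggings were at least $J+1$. Hence $\hat p$ is a shortest particle of smallest rigging in $f_ax$, so that $\varepsilon_a(f_ax)=\varepsilon_a(x)+1$ and $e_af_ax=x$.

Likewise, $e_a$ raises by two the riggings of the other particles of length at least $j$, while the shorter ones already have rigging at least $J+1$. Hence $f_ae_ax=x$.

We claim that **both operators preserve the energy and preserve stability.** Let $x$ be stable and follow a sub-configuration $y$ through the operation. If $y$ contains the selected particle $p$, its energy does not change. Indeed, $j+J$ is fixed, and the changes of the other riggings cancel the changes of the interactions. In particular $E(x)$ is preserved.

Suppose now that $y\subseteq x\setminus p$. For $i\ge1$ define the integers
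$$
n_y(i)=\int_{(i-1)/t_a}^{i/t_a}(N_y,\alpha_a^\vee)\,d\tau .
$$
Since $(\alpha_b^\vee,\alpha_a^\vee)\le0$ for $b\ne a$,
$$
n_y(i)=2\,\#\{\text{particles of } y \text{ of colour } a \text{ and length}\ge i\}-w_y(i), \tag{3.2}
$$
where $w_y$ is non-negative and non-increasing. Moreover, for any $y$, $j$ and $J$,
$$
E\big(y\cup(a,j,J)\big)=E(y)+J+\sum_{i=1}^j\big(n_y(i)+1\big). \tag{3.3}
$$

The operator $f_a$ lowers the energy of $y$ by $n=n_y(j+1)$. We must show that $E(y)\ge n$, and we may assume $n\ge1$. By eq. (3.2), $y$ then contains a particle of colour $a$ longer than $j$. Let $p'=(a,j',J')$ be a shortest such particle, and put $y'=y\setminus p'$. The choice of $p$ gives $J'>J$. For $j<i\le j'$, eq. (3.2) gives $n_y(i)\ge n$ and $n_{y'}(i)=n_y(i)-2$. As $y'\cup p\subseteq x$ has non-negative energy, eq. (3.3) yields
$$
E(y)=E(y'\cup p)+J'-J+\sum_{i=j+1}^{j'}\big(n_y(i)-1\big)\ \ge\ 1+(n-1)=n .
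$$

The operator $e_a$ lowers the energy of $y$ by $n=-n_y(j)$, and again we may assume $n\ge1$. Let $p'=(a,j',J')$ be a longest particle of colour $a$ in $y$ with $j'<j$, possibly void. Put $y'=y\setminus p'$. The choice of $p$ gives $J'>J$. For $j'<i\le j$, eq. (3.2) gives $n_{y'}(i)=n_y(i)\le-n$. Therefore
$$
0\le E(y'\cup p)=E(y)+J-J'+\sum_{i=j'+1}^{j}\big(n_y(i)+1\big)\ \le\ E(y)-n .
$$
This proves the claim.

For a ground configuration $x_0$, let $\mathcal B(x_0)$ be the set generated from it by the $f_a$. All its elements are stable and have energy $E(x_0)$. Conversely, each $e_a$ lowers the total length, so repeated use of the $e_a$ takes any stable configuration to a ground one. The stable configurations are thus exactly the union of the sets $\mathcal B(x_0)$.

Next we show that **$\mathcal B(x_0)$, with its $f_a$ and $\varepsilon_a$, is a copy of the crystal $B(\infty)$ of $G$.** For simply laced $G$ we use the following case of Schilling's theorem [16, Theorem 3.7]. Choose a large integer $L$, and set $f_ax=0$ whenever the result would contain a particle $p$ with rigging above $L-\sum_{p'}\langle p,p'\rangle$. Then $x_0$ generates the highest weight crystal of weight $L\sum_a\omega_a-|x_0|$. At any fixed depth the cutoff is inactive once $L$ is large enough. Letting $L\to\infty$ therefore gives $B(\infty)$, as in ref. [18].

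For the other algebras we fold, following refs. [17, 19]. To $G=B_r,C_r,F_4,G_2$ associate $\tilde G=D_{r+1},A_{2r-1},E_6,D_4$ respectively. A node $a$ of $G$ corresponds to an orbit $O_a$ of $t_a$ mutually orthogonal simple roots of $\tilde G$. The map $\alpha_a^\vee\mapsto\sum_{b\in O_a}\tilde\alpha_b$ is an isometry. Put $c_a=t/t_a$. Kashiwara's similarity theorem [20] states that the operators $\prod_{b\in O_a}f_b^{c_a}$, applied to the highest element of $B(\infty)$ of $\tilde G$, generate a copy of $B(\infty)$ of $G$. On this copy $\varepsilon_b=c_a\varepsilon_a$ for $b\in O_a$.

Map configurations of $G$ injectively to configurations of $\tilde G$, replacing $(a,j,J)$ by the particles $(b,c_aj,c_aJ)$ with $b\in O_a$. This preserves ground configurations and satisfies $\varepsilon_b=c_a\varepsilon_a$. It remains to see that it carries $f_a$ to $\prod_bf_b^{c_a}$.

The first application of $f_b$ selects the image of the particle $p=(a,j,J)$ chosen by $f_a$. After $i$ applications, with $0<i<c_a$, that particle has rigging $c_aJ-i$. Every other particle of colour $b$ has rigging at least $\min(c_aJ,\ c_aJ+c_a-2i)$, which is larger. So the same particle is selected all $c_a$ times. Finally, one image of a particle $p'$ of colour $a'$ has total interaction $c_{a'}\langle p,p'\rangle$ with the images of $p$, and similarly for $\hat p$. The other riggings therefore change as required.

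It follows that $\mathcal B(x_0)$ is closed under the $e_a$ and contains no ground configuration except $x_0$. Hence the sets $\mathcal B(x_0)$ are disjoint. The admissible elements of $\mathcal B(x_0)$ are those with $\varepsilon_a\le\Lambda_a$ for all $a$. Kashiwara's weight preserving involution of $B(\infty)$ maps this subset onto the embedded crystal of $V_\Lambda$ [21, section 8]. Thus $\mathcal B(x_0)$ contributes $q^{E(x_0)}z^{|x_0|}\chi_\Lambda(z)$ to $F$. Summing over $x_0$ proves eq. (3.1).

## 4. The critical particles

In this section all particles satisfy $J\ge-\Lambda_a$. Call $y$ an *obstruction* if $E(y)<0$ while all its proper sub-configurations have non-negative energy. A configuration is admissible exactly when it contains no obstruction. Call a particle *critical* if
$$
\frac{j}{t_a}+(J+\Lambda_a)<\ell . \tag{4.1}
$$
There are finitely many critical triples $(a,j,J)$. We claim that **an obstruction has at most $\theta_a$ particles of colour $a$, and all its particles are critical.**

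Split an obstruction as $y=y_1\cup y_2$. Here $y_1$ consists of the $\theta_a$ longest particles of each colour $a$, or of all of them if there are fewer. Suppose that $\alpha_a^\vee$ occurs in $N_{y_2}(\tau)$. Its coefficient in $N_{y_1}(\tau)$ is then $\theta_a$, while the coefficient of every other $\alpha_b^\vee$ is at most $\theta_b$. Since $\theta$ is dominant,
$$
(N_{y_1}(\tau),\alpha_a^\vee)\ge(\theta,\alpha_a^\vee)\ge0 .
$$
So $(N_{y_1},N_{y_2})\ge0$ everywhere, and eq. (2.3) gives $E(y)\ge E(y_1)+E(y_2)$. If $y_2$ were not empty, both parts would be proper and we would get $E(y)\geq0$. Thus $y=y_1$, which is the first assertion.

The content of $y$ is now at most $\theta$, so the sum of $\Lambda_a$ over its particles is at most $\ell$. Also, $N_y(\tau)$ is a non-zero vector of an even lattice for $\tau\le\max s_p$. Eq. (2.2) gives
$$
0>E(y)\ \ge\ \max_{p\in y}s_p+\sum_{y}J\ \ge\ \max_{p\in y}s_p-\ell+\sum_{y}(J+\Lambda_a). \tag{4.2}
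$$
Every term of the last sum is non-negative, so each particle of $y$ satisfies eq. (4.1). This proves the claim.

As $\ell\le k$, a particle of size at least $k$ is never critical. An admissible configuration is therefore a short admissible configuration together with an arbitrary collection of *long* particles, meaning those with $s_p\ge k$ and $J\ge-\Lambda_a$.

## 5. The long particles

For $\gamma\in M$, write $f(q^\gamma z^{\pm1})$ for the result of the substitution $z^\beta\to q^{(\gamma,\beta)}z^{\pm\beta}$. Define
$$
\Phi(z)=\sum_{x\ \text{short, admissible}}q^{E(x)}z^{|x|},\qquad
\sigma_\gamma f=q^{k\gamma^2/2-(\Lambda,\gamma)}z^{k\gamma}f(q^\gamma z). \tag{5.1}
$$
These translations satisfy $\sigma_\gamma\sigma_\eta=\sigma_{\gamma+\eta}$.

For a finitely supported array $m=(m_{aj})_{j\ge0}$ of non-negative integers, put $N_m(\tau)=\sum_{j/t_a\ge\tau}m_{aj}\alpha_a^\vee$. For $\eta\in M_+$ let
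$$
I_\eta(z)=\sum_{m:\ N_m(0)=\eta}\frac{q^{\frac12\int_0^\infty N_m^2}\;z^{\int_0^\infty N_m}}{(q)_m}. \tag{5.2}
$$
Let $I^+_\eta$ be the same sum restricted to $m_{a0}=0$ for all $a$. For simply laced $G$ these functions were studied by Feigin, Feigin, Jimbo, Miwa and Mukhin [22]. The splitting by size used below, and eq. (5.6), are modelled on their decompositions of fermionic sums.

Suppose the long particles of a configuration have content $\eta$. On $0\le\tau\le k$ they add $\eta$ to the profile, and their lowest riggings sum to $-(\Lambda,\eta)$. By eq. (2.2), these two effects turn $\Phi$ into $\sigma_\eta\Phi$. The range $\tau>k$, together with the sum over the long riggings, gives $I_\eta$. By section (4) we obtain the first of the expansions
$$
F=\sum_{\eta\in M_+}I_\eta\,\sigma_\eta\Phi,\qquad K=\sum_{\eta\in M_+}I^+_\eta . \tag{5.3}
$$
The second is eq. (2.4) sorted by content. We need two properties of $I_\eta$ and $I_\eta^+$.

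The first is an estimate. Let $\mathbb K$ be the field of Laurent series in $q$ whose coefficients are rational functions of $z$. Let $v_\gamma(f)$ be the order in $q$ of $f(q^\gamma z)\in\mathbb K$. Then $I_\eta$ and $I^+_\eta$ are rational in $q$ and $z$, and
$$
v_\gamma(I_\eta)\ge\frac1t\max\Big(0,-\frac{\eta^2}2-(\gamma,\eta)\Big),\qquad
v_\gamma(I^+_\eta)\ge\frac1t\max\Big(0,\frac{\eta^2}2+(\gamma,\eta)\Big). \tag{5.4}
$$

To see this, put $u_N=q^{N^2/2}z^N$. Group the arrays by the chain of values $\eta=N_1>\dots>N_n>N_{n+1}=0$ taken by $N_m$. The drops occur at sizes $0\le s_1<\dots<s_n$. With $d_i=s_i-s_{i-1}$ and $s_0=0$, the numerator in eq. (5.2) is $\prod u_{N_i}^{d_i}$, and the denominator depends only on the chain.

The only further condition is that $t_as_i$ be an integer whenever $\alpha_a^\vee$ occurs in $N_i-N_{i+1}$. This is unaffected by integer shifts of the $d_i$. Summing over those shifts leaves finitely many terms
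$$
\frac1{(q)_m}\prod_{i=1}^n\frac{u_{N_i}^{d_i}}{1-u_{N_i}},\qquad 0\le d_i\le1, \tag{5.5}
$$
with $d_1\le1-1/t$ for $I_\eta$ and $d_1\ge1/t$ for $I_\eta^+$. If $u_N$ has order $v$ after the shift, then $u_N^d/(1-u_N)$ has order $dv$ for $v\ge0$ and $(1-d)|v|$ for $v<0$. Every factor thus has non-negative order, and the factor $i=1$ gives eq. (5.4).

The second property is the identity of rational functions
$$
\sum_{\substack{\xi,\eta\in M_+\\ \xi+\eta=\zeta}}I^+_\xi(q^\eta z)\,I_\eta(q^{-\eta}z^{-1})=\delta_{\zeta,0}. \tag{5.6}
$$
To prove it, define for $\xi\ge\xi'$
$$
T_{\xi\xi'}(z)=\sum_{m:\ N_m(0)=\xi-\xi'}\frac{q^{\frac12\int_0^1(\xi'+N_m)^2}\;z^{\int_0^1(\xi'+N_m)}}{(q)_m},
$$
where $m$ is supported on $1\le j\le t_a$. Let $T'_{\xi\xi'}$ be the same sum with $m$ supported on $0\le j<t_a$. Separating off the first unit of size in eq. (5.2) gives
$$
I_\xi^+=\sum_{0\le\xi'\le\xi}T_{\xi\xi'}I^+_{\xi'},\qquad I_\xi=\sum_{0\le\xi'\le\xi}T'_{\xi\xi'}I_{\xi'} . \tag{5.7}
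$$
Adding $\eta$ to the function $N=\xi'+N_m$ gives the first relation below. The reflection $N(\tau)\to\eta-N(1-\tau)$, which sends $j$ to $t_a-j$, gives the second:
$$
T_{\eta+\xi,\eta+\xi'}(z)=u_\eta T_{\xi\xi'}(q^\eta z),\qquad
T_{\eta-\xi',\eta-\xi}(z)=u_\eta T'_{\xi\xi'}(q^{-\eta}z^{-1}). \tag{5.8}
$$

Regard $T$ as a triangular matrix indexed by the elements of $M$ between $0$ and $\zeta$. On the same finite set define
$$
R_{\xi\eta}=I^+_{\xi-\eta}(q^\eta z),\qquad S_{\eta\xi}=I_{\eta-\xi}(q^{-\eta}z^{-1}),\qquad U=\mathrm{diag}(u_\eta),
$$
where $I$ and $I^+$ vanish for indices outside $M_+$. Eqs. (5.7) and (5.8) say that $TR=RU$ and $ST=US$. Hence $SR$ commutes with $U$. The diagonal entries of $U$ are distinct, so $SR$ is diagonal. Since $R$ and $S$ are unitriangular, $SR=1$, and therefore $RS=1$. The $(\zeta,0)$ entry of this equation is eq. (5.6).

## 6. Comparison with the Weyl–Kac formula

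We will need to substitute $z\to q^\gamma z$ in the infinite sums (5.3), which requires justification. Let $\mathcal O$ be the ring of series $\sum c_{n\beta}q^nz^\beta$ such that, for every $\gamma\in M$ and every $B$, only finitely many non-zero terms have $n+(\gamma,\beta)\le B$. Each substitution $z\to q^\gamma z$ is an injective homomorphism $\mathcal O\to\mathbb K$, so it extends to quotients of elements of $\mathcal O$. If $f_i\in\mathcal O$ and $v_\gamma(f_i)\to\infty$ for every $\gamma$, then $\sum f_i$ lies in $\mathcal O$ and may be shifted term by term.

The products $1/K$ and $\Pi=\prod_{N\in M_+\setminus\{0\}}(1-u_N)$ belong to $\mathcal O$. So do $\Pi I_\eta$ and $\Pi I^+_\eta$, because the $N_i$ in eq. (5.5) are distinct.

Now consider the term of $(\sigma_\xi\Phi)(q^\gamma z)$ belonging to a configuration $x$. With $N=\xi+N_x$, its power of $q$ is
$$
\int_0^k\Big(\frac12N^2+(\gamma,N)\Big)d\tau-(\Lambda,N(0))+\sum_x(J+\Lambda_a).
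$$
The function $N$ is constant on each of $tk$ intervals of width $1/t$. Its first value is $N(0)$ and its last is $\xi$. The exponent is a quadratic function of these lattice vectors with positive definite leading part, plus a sum of non-negative integers. So only finitely many pairs $(\xi,x)$ lie below any given bound. Consequently $\sigma_\xi\Phi\in\mathcal O$, and $v_\gamma(\sigma_\xi\Phi)\to\infty$ as $\xi\to\infty$ in $M$.

Multiplying by $\Pi$ and using eq. (5.4), we conclude that both expansions (5.3) remain valid in $\mathbb K$ after every shift.

Let $Z(z)=\sum\mathrm{mult}(\Lambda-\beta,n)q^nz^\beta$ be the affine character, $g$ the dual Coxeter number and $\rho$ the Weyl vector. Put
$$
\mathcal N=\chi_\Lambda\prod_{\alpha>0}(1-z^\alpha),\qquad \mathcal D=\frac{(q)_\infty^r\prod_{\alpha>0}(1-z^\alpha)}{K(z)K(z^{-1})}.
$$
The Weyl–Kac formula and the translation property of its denominator [3] read
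$$
\mathcal D Z=\sum_{\gamma\in M}q^{g\gamma^2/2-(\rho,\gamma)}z^{g\gamma}\,\sigma_\gamma\mathcal N,\qquad
\mathcal D(z)=q^{g\gamma^2/2-(\rho,\gamma)}z^{g\gamma}\,\mathcal D(q^\gamma z).
$$
Dividing, and using eq. (3.1), we find
$$
(q)_\infty^rZ=\sum_{\gamma\in M}\sigma_\gamma\big[F(z)K(z^{-1})\big]. \tag{6.1}
$$
Insert the expansion (5.3) of $F$ and put $\xi=\gamma+\eta$. This gives
$$
(q)_\infty^rZ=\sum_{\xi\in M}\sigma_\xi\Phi\ \sum_{\eta\in M_+}I_\eta(q^{\xi-\eta}z)\,K(q^{\eta-\xi}z^{-1}). \tag{6.2}
$$
The rearrangement is legitimate. Every shift of the product $K$ has non-negative order. By eq. (5.4), the term $(\xi,\eta)$ therefore has order at least
$$
v_0(\sigma_\xi\Phi)+\frac1t\max\Big(0,\frac{\eta^2}2-(\xi,\eta)\Big),
$$
which tends to infinity with $(\xi,\eta)$.

To evaluate the inner sum, put $w=q^{-\xi}z^{-1}$ and expand $K$ by eq. (5.3). We obtain
$$
\sum_{\eta,\eta'\in M_+}I_\eta(q^{-\eta}w^{-1})\,I^+_{\eta'}(q^\eta w).
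$$
Both factors have non-negative order. The order of the first tends to infinity with $\eta$, and for fixed $\eta$ that of the second tends to infinity with $\eta'$. We may thus collect terms according to $\eta+\eta'$, and eq. (5.6) shows that the sum equals one. Hence
$$
(q)_\infty^rZ=\sum_{\xi\in M}\sigma_\xi\Phi . \tag{6.3}
$$

A configuration $x$ contributes to the coefficient of $z^\beta$ exactly when $\beta=|x|+k\xi$ for some $\xi\in M$. Its power of $q$ is then
$$
E(x)+(\xi,|x|)+\frac{k\xi^2}2-(\Lambda,\xi)=\Delta(x)+\frac{(\Lambda-\beta)^2-\Lambda^2}{2k}.
$$
Comparing with eq. (1.1) completes the proof of eq. (1.4).

## 7. String functions as $q$-diagrams

Let $\mathcal C(\Lambda)$ be the set of admissible configurations which consist of critical particles, with at most $\theta_a$ of each species $(a,j)$. This set is finite and does not depend on $k$.

For $\kappa\in\mathcal C(\Lambda)$ define $h_{aj}(\kappa)$ as follows. If $\kappa$ has $\theta_a$ particles of species $(a,j)$, it is their largest rigging. Otherwise it is the smallest allowed rigging which is not critical, namely $-\Lambda_a+\max(0,\lceil\ell-j/t_a\rceil)$. Then
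$$
\boxed{\;H^\Lambda_\beta=\sum_{\kappa\in\mathcal C(\Lambda)}q^{\Delta(\kappa)}\,D_k\big(\nu(\kappa),\,\beta-|\kappa|\big)\;} \tag{7.1}
$$
with external legs
$$
\nu_{aj}(\kappa)=-h_{aj}(\kappa)-\frac jk(\Lambda,\alpha_a)-\sum_{(b,l,J)\in\kappa}A_{aj,bl}. \tag{7.2}
$$

For the proof, let $x$ be a short configuration with all $J\ge-\Lambda_a$. Form its *core* by keeping, in each species $(a,j)$, the $\theta_a$ critical particles of lowest rigging, or all the critical ones if there are fewer.

Suppose $x$ contains an obstruction $y$. Replace the particles of $y$ in each species by equally many of the lowest ones of $x$. This does not raise the energy, and by section (4) the result lies in the core. So $x$ is admissible exactly when its core is.

The configurations with core $\kappa$ are precisely the unions $\kappa\cup x'$ in which every particle $(a,j,J)$ of $x'$ has $J\ge h_{aj}(\kappa)$. If $x'$ has $m_{aj}$ particles of species $(a,j)$, then
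$$
\Delta(\kappa\cup x')=\Delta(\kappa)+\frac12mAm-\nu(\kappa)\cdot m+\sum_{(a,j,J)\in x'}\big(J-h_{aj}(\kappa)\big). \tag{7.3}
$$
Summing over the riggings of $x'$ produces $1/(q)_m$, and eq. (1.4) becomes eq. (7.1).

The computation (7.3) holds for any fixed $\kappa$ and any lower bounds $h_{aj}$. Once the obstructions are known, we may therefore use a coarser partition and obtain fewer diagrams.

For instance, if $\Lambda=0$ there is no obstruction, and $H^0_\beta=D_k(0,\beta)$ is the formula of ref. [5]. Next take $\Lambda=\ell\omega_i$, with $\alpha_i$ long and $\theta_i=1$. An obstruction contains exactly one particle $(i,j,J)$ of colour $i$, and eq. (4.2) gives $j+J<0$. Admissibility thus means $J\ge-\min(j,\ell)$ in colour $i$ and $J\ge0$ in the other colours. We get one diagram, with
$$
\nu_{aj}=\delta_{ai}\big(\min(j,\ell)-j\ell/k\big).
$$
This is the known rectangular formula. At $k=2$ and $\ell=1$ it is the mark one formula of ref. [1].

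### 7.1. The inner nodes of $SO(2r)$ and the $E$ series

Let $G$ be simply laced, $\ell=2$ and $k\ge2$. The critical particles are the $(a,1,-\Lambda_a)$. A configuration of these is fixed by its content $N$, and has energy $E_N=N^2/2-(\Lambda,N)$. For $0\le N\le\theta$ we have $E_N\ge-1$. Equality holds exactly when $N$ is a root with $(\Lambda,N)=2$, as it does for $N=\theta$.

Denote the coefficientwise minimum and maximum by $\wedge$ and $\vee$. Distinct simple roots have non-positive scalar product, so
$$
E_{N\wedge N'}+E_{N\vee N'}\le E_N+E_{N'} .
$$
The roots with $(\Lambda,N)=2$ are therefore closed under $\wedge$, and there is a least one, $\varphi$. By section (4), the only obstruction is the critical configuration of content $\varphi$.

Write $\varphi=\alpha_{a_1}+\dots+\alpha_{a_n}$ in any order, and put $\varphi_i=\alpha_{a_1}+\dots+\alpha_{a_{i-1}}$, with $\varphi_1=0$. An admissible configuration contains the first $i-1$ particles of the obstruction, but not the first $i$, for exactly one $i\le n$. Once these $i-1$ particles are removed, the lower bound for the species $(a_i,1)$ is raised by one.

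For a weight $\mu$ let $[\mu]_{aj}=(1-j/k)(\mu,\alpha_a)$. Let $\mathbf 1_a$ be the unit leg on the node $(a,1)$. Eq. (7.3) now gives
$$
H^\Lambda_\beta=\sum_{i=1}^nq^{(1-\frac1k)E_{\varphi_i}}\,D_k\big([\Lambda-\varphi_i]-\mathbf 1_{a_i},\ \beta-\varphi_i\big). \tag{7.4}
$$
If instead we subtract the configurations which contain the obstruction, we find
$$
H^\Lambda_\beta=D_k\big([\Lambda],\beta\big)-q^{\frac1k-1}D_k\big([\Lambda-\varphi],\beta-\varphi\big). \tag{7.5}
$$

For the fundamental weights of mark two the data are as follows, in Bourbaki's numbering and with $\omega_0=0$.

| $G$ | $\Lambda$ | $\Lambda-\varphi$ | $n$ |
|---|---|---|---|
| $SO(2r)$ | $\omega_i,\ 2\le i\le r-2$ | $\omega_{i-2}$ | $2(r-i)+1$ |
| $E_6$ | $\omega_2,\ \omega_3,\ \omega_5$ | $0,\ \omega_6,\ \omega_1$ | $11,\ 7,\ 7$ |
| $E_7$ | $\omega_1,\ \omega_2,\ \omega_6$ | $0,\ \omega_7,\ \omega_1$ | $17,\ 11,\ 9$ |
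| $E_8$ | $\omega_8,\ \omega_1$ | $0,\ \omega_8$ | $29,\ 17$ |

The other weights with $\ell=2$ are sums $\omega_i+\omega_j$ of two weights of mark one. For these, $\varphi$ is the sum of the simple roots on the path from $i$ to $j$. Together with the cases $\ell\le1$, this covers every level two string function of every simply laced algebra.

As a small illustration take $SU(3)$ with $k=2$ and $\Lambda=\beta=\theta$. Eq. (7.4) reads
$$
H^\theta_\theta=D_2\big((-\tfrac12,\tfrac12),\theta\big)+D_2\big((-\tfrac12,0),\alpha_2\big)
=\frac{q^{1/2}}{(1-q)^2}+\frac{q^{1/2}}{1-q}+O(q^{5/2}).
$$
Dividing by $(q)_\infty^2$ gives the zero weight multiplicities $2$ and $7$ at grades $0$ and $1$. These agree with the contents $\mathbf 8$ and $(\mathbf 8\otimes\mathbf 8)/\mathbf{27}$ of the first two grades.

## 8. Summary

For every simple Lie algebra $G$, every level $k\geq1$ and every dominant integral $\Lambda$ with $(\Lambda,\theta)\le k$, we have proved the following.

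1. The character $H^\Lambda_\beta$ is the generating function (1.4) of the short admissible configurations.
2. It is the finite positive sum of $q$-diagrams (7.1), whose index set depends on neither $k$ nor $\beta$.
3. For simply laced $G$ and $(\Lambda,\theta)=2$, it takes the closed forms (7.4) and (7.5) at every level.

The outside results used are the Weyl–Kac formula, the vacuum identity (2.4), and the crystal theorems of Schilling and Kashiwara stated in section (3).

## 9. Discussion

Eq. (7.1) provides the extension to all weights sought in ref. [10]. It also answers the question of ref. [1] about the other algebras, provided finite sums of diagrams are allowed. We have not determined the smallest number of diagrams needed for a given character. For the inner nodes of $SO(2r)$ at level two, the expressions of Genish and Gepner are shorter than eq. (7.4). Their identities with continuous external momenta are also outside the scope of our argument.

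The condition (1.3) may be useful in its own right. Section (3) identifies $B(\infty)$, in every finite type, with the stable configurations of energy zero. The explicit descriptions of unrestricted rigged configurations known to us are confined to type $A$ [16, 23]. In form, eq. (1.3) resembles the slope conditions used for shuffle algebras [24].

Two problems remain open. Our proof is an identity of characters, and it would be interesting to lift it to a quasi-particle basis of the module. We have also not treated the twisted affine algebras.
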